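\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}

\title{Non-algebraic torsion classes and an explicit hypersurface of degree $p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $p\geq5$ be a prime, and let $S$ be a smooth complex projective surface with a $p$-torsion class
$c\in H^2(S,\mathbb{Z})$ which is not divisible by $p$. Let $X\subset\mathbb{P}^4$ be a smooth
hypersurface of degree $p^3$, and $\alpha$ the positive generator of $H^4(X,\mathbb{Z})$. Does the
torsion class $c\otimes\alpha\in H^6(S\times X,\mathbb{Z})$ come from an algebraic cycle?

It does if $X$ contains a line. The main theorem of Soul\'e and Voisin (\cite{SV}, Th.~3) says that it
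does not if $X$ is very general. In fact, the K\"unneth component of type $(2,4)$ of every surface in
$S\times X$ is then divisible by $p$. This gives non-algebraic classes of any prime order $p\geq5$ in
dimension $5$, whereas the topological obstructions of Atiyah--Hirzebruch \cite{AH} and Totaro
\cite{T1} require the dimension to grow with $p$. Examples of another kind, of order $2$ on threefolds,
were later found by Benoist and Ottem \cite{BO}.

The proof in \cite{SV} follows Koll\'ar \cite{K}. One specializes $X$ to the image of a generic morphism
$\phi:\mathbb{P}^3\to\mathbb{P}^4$ given by forms of degree $p$, bounds the number of points in the
fibers of $\phi$, and lifts a multiple of the limit cycle to $S\times\mathbb{P}^3$. The properties of
the fibers are stated without proof in \cite{SV}. In Paulsen's account of the method (\cite{P}, \S~2)
they are deduced from Mather's theorem on generic projections \cite{M}. Generic projections are also
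the basis of the examples in $\mathbb{P}^4$ over number fields in \cite{T2}.

We prove the theorem by specializing instead to a hypersurface whose equation we write down. On each of
its subvarieties, after normalization, the last non-zero coordinate vanishes only to orders divisible
by $p$. This is seen by comparing the valuations of the terms of the equation (Lemma~\ref{val}), and it
gives the required divisibility directly. There is thus no morphism $\phi$, no general position
statement and no cycle to lift. The specialization takes place along one pencil (Lemma~\ref{spec}), so
Hilbert schemes are not needed either. We obtain the theorem of Soul\'e and Voisin in its precise form
(Th.~\ref{main}), together with Koll\'ar's theorem (Th.~\ref{div}), and the examples can be given by
explicit equations. The results of \cite{SV} on Griffiths groups are not considered here.

The product $S\times X$ is the construction of \cite{SV}, and the idea of specializing to a singular
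hypersurface is Koll\'ar's. Showing that a sum is non-zero because its terms have distinct valuations
modulo an integer is a classical device. It was applied to the integral Hodge conjecture for
hypersurfaces in $\mathbb{P}^1\times\mathbb{P}^3$ by Totaro \cite{T2}, building on the method of Hassett
and Tschinkel (see also \cite{AS}, \S~6). What we add is an equation which makes this device work in
$\mathbb{P}^4$, where there is no fibration over a curve.

\section{An explicit hypersurface}\label{sec1}

We fix an integer $p>1$ coprime to $6$, not necessarily prime. Put $d_k=p^{k-1}$, and define forms
$F_k$ of degree $d_k$ by $F_1=x_0$ and
\begin{align*}
F_2&=F_1^p+x_1x_2^{p-1},\\
F_3&=F_2^p+x_1x_3^{p^2-1}+x_2^2x_3^{p^2-2},\\
F_4&=F_3^p+x_1x_4^{p^3-1}+x_2^2x_4^{p^3-2}+x_3^3x_4^{p^3-3}.
\end{align*}
In other words,
$$F_k=F_{k-1}^p+\sum_{1\leq i<k}M_{ik},\qquad M_{ik}=x_i^ix_k^{d_k-i}.$$
We write $F=F_4$, and we denote by $X_0\subset\mathbb{P}^4$ the hypersurface $F=0$, of degree $p^3$.
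In this section the ground field is arbitrary.

\begin{lemm}\label{val}
Let $x_0,\ldots,x_4$ be elements of a discrete valuation ring, at least one of which is a unit, such
that $F(x_0,\ldots,x_4)=0$. Then the valuation of the last non-zero $x_k$ is divisible by $p$.
\end{lemm}

\noindent{\bf Proof.} Let $v$ be the valuation, and $v_i=v(x_i)\in\mathbb{N}\cup\{\infty\}$. Since
$F\equiv x_0^{p^3}$ modulo $(x_1,\ldots,x_4)$, one of $v_1,\ldots,v_4$ is zero. Call
$k\in\{1,2,3,4\}$ a {\it record} if $v_k$ is finite and $v_k<v_j$ for all $j>k$. The index of the last
non-zero coordinate is a record, so it is enough to show that $p$ divides $v_k$ for every record $k$.

Suppose not, and let $k$ be the smallest record with $p\nmid v_k$. We claim that
\begin{equation}\label{bound}
v(F_j)\leq(d_j-1)v_k\qquad\hbox{for }k\leq j\leq4.
\end{equation}
For $j=4$ this contradicts $F_4=0$.

Consider first $j=k$. As $v_k,\ldots,v_4$ are positive, one of $v_1,\ldots,v_{k-1}$ is zero. Hence
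$k\geq2$, so that $p$ divides $d_k$, and the minimum $\mu$ of the numbers
$$v(M_{ik})=d_kv_k-i(v_k-v_i),\qquad 1\leq i<k,$$
is at most $(d_k-1)v_k$. Let $i$ be an index where this minimum is attained. Then $v_i<v_k$. We also
have $v_i<v_l$ for $i<l<k$, since otherwise $l(v_k-v_l)>i(v_k-v_i)$. So $i$ is a record. By the choice
of $k$, $p$ divides $v_i$, and therefore
$$\mu\equiv-iv_k\pmod p.$$
Now $0,-v_k,-2v_k,-3v_k$ are distinct modulo $p$, because $p$ is coprime to $6$ and does not divide
$v_k$. It follows that exactly one of the $M_{ik}$ has valuation $\mu$, so that their sum has valuation
$\mu$, and that $v(F_{k-1}^p)\neq\mu$. Thus $v(F_k)\leq\mu$, which gives (\ref{bound}) for $j=k$.

If $j>k$ and (\ref{bound}) holds for $j-1$, then for $1\leq i<j$ we have
$$v(F_{j-1}^p)\leq(d_j-p)v_k<(d_j-3)v_j\leq v(M_{ij}).$$
Hence $v(F_j)=v(F_{j-1}^p)$, and (\ref{bound}) holds for $j$.
\cqfd

For a projective variety $W$, let $H$ denote the pull-back to $W\times\mathbb{P}^4$ of the hyperplane
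class.

\begin{coro}\label{cor}
If $Z$ is a cycle supported on $W\times X_0$, then $H\cdot Z$ is divisible by $p$ in
$CH_*(W\times\mathbb{P}^4)$.
\end{coro}

\noindent{\bf Proof.} We may take for $Z$ an irreducible subvariety. Let $\nu:\tilde Z\to Z$ be its
normalization, and let $x_k$ be the last coordinate which does not vanish identically on $Z$. By the
projection formula (\cite{F}, Prop.~2.5), $H\cdot Z$ is represented by $\nu_*{\rm div}(\nu^*x_k)$.
Let $E$ be a prime divisor of $\tilde Z$. Once $\nu^*\mathcal{O}(1)$ is trivialized at the generic point
of $E$, the five coordinates become elements of $\mathcal{O}_{\tilde Z,E}$ to which Lemma~\ref{val}
applies. So every multiplicity of ${\rm div}(\nu^*x_k)$ is divisible by $p$.
\cqfd

\section{Specialization along a pencil}\label{sec2}

From now on $W$ is a smooth complex projective variety, and $D=p^3s$ is a positive multiple of $p^3$.
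We consider the hypersurfaces $X\subset\mathbb{P}^4$ of degree $D$ with the following property:

\medskip

{\it $(*)$ $X$ has an equation $F^s+\tau G=0$, where $\tau\in\mathbb{C}$ is transcendental over a
subfield $K\subset\mathbb{C}$ over which $W$ and the form $G$ are defined.}

\medskip

A very general $X$ satisfies $(*)$. Indeed, let $K_0$ be a countable field of definition of $W$, and
remove from the parameter space the countably many proper closed subsets defined over $K_0$. Each
remaining $X$ has, after scaling, an equation $P$ whose coefficients are algebraically independent over
$K_0$. The coefficients of $P-F^s$ are then algebraically independent too. Take for $\tau$ one of them,
put $G=(P-F^s)/\tau$, and let $K$ be generated over $K_0$ by the coefficients of $G$.

The next lemma is the usual spreading out argument.

\begin{lemm}\label{spec}
If $X$ satisfies $(*)$, every cycle $T$ on $W\times X$ is homologous in $W\times\mathbb{P}^4$ to a cycle
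$T_0$ supported on $W\times X_0$.
\end{lemm}

\noindent{\bf Proof.} We may take for $T$ an irreducible subvariety. By completing $\tau$ to a
transcendence basis, we can enlarge $K$ so that it is algebraically closed and $\mathbb{C}$ is algebraic
over $K(\tau)$. Then $T$ is defined over a finite extension of $K(\tau)$, which is the function field of
a smooth projective connected curve $B$ over $K$. The non-constant function $\tau$ has a zero
$b_0\in B$.

Let $\mathcal{T}\subset B\times W\times\mathbb{P}^4$ be the closure of this $K(B)$-variety. It is
integral and dominates $B$, hence is flat over $B$. Away from the poles of $\tau$, the form $F^s+\tau G$
vanishes on $\mathcal{T}$, so the fiber $T_0$ over $b_0$ is supported on $W\times X_0$. Now extend
scalars to $\mathbb{C}$. The fiber over the complex point of $B$ given by the inclusion
$K(B)\subset\mathbb{C}$ is $T$. Being two fibers of a flat family over a connected curve, $T$ and $T_0$
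are algebraically equivalent, hence have the same integral class (\cite{F}, \S\S~10.3 and 19.1).
\cqfd

\section{Application to torsion classes}\label{sec3}

Let $X\subset\mathbb{P}^4$ be a smooth hypersurface, with hyperplane class $h$. By the Lefschetz theorem
and Poincar\'e duality, $H^*(X,\mathbb{Z})$ is torsion free and $H^4(X,\mathbb{Z})=\mathbb{Z}\alpha$,
where $\langle\alpha,h\rangle=1$. In particular the K\"unneth formula holds on $W\times X$ with integral
coefficients.

\begin{theo}\label{div}
Let $p>1$ be coprime to $6$, and let $X$ be a smooth hypersurface of degree $p^3s$ satisfying $(*)$, for
instance a very general one. Let $T$ be a cycle on $W\times X$, and let $t\otimes\alpha$ be the
component of $[T]$ in $H^*(W,\mathbb{Z})\otimes H^4(X,\mathbb{Z})$. Then $t$ is $p$ times an algebraic
class.
\end{theo}

\noindent{\bf Proof.} The map $u\mapsto pr_{1*}(u\cup pr_2^*h)$ sends $t\otimes\alpha$ to $t$, and kills
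the other K\"unneth components for degree reasons. Viewing $T$ as a cycle on $W\times\mathbb{P}^4$, we
therefore have
$$t=pr_{1*}[H\cdot T]=pr_{1*}[H\cdot T_0],$$
with $T_0$ as in Lemma~\ref{spec}. By Corollary~\ref{cor}, $H\cdot T_0$ is divisible by $p$ in the Chow
group.
\cqfd

When $W$ is a point, this says that $p$ divides the degree of every curve in $X$, which is Koll\'ar's
theorem (\cite{K}; \cite{SV}, Th.~2).

Assume now that $p\geq5$ is prime. Let $S$ be a smooth projective surface such that $H^2(S,\mathbb{Z})$
has a direct summand $\mathbb{Z}/p\mathbb{Z}$, and let $c$ generate this summand. Then $pc=0$, and $c$
is not divisible by $p$.

As in \cite{SV}, the Godeaux construction provides such an $S$. Let $\zeta$ be a primitive $p$-th root
of unity. The non-trivial powers of ${\rm diag}(1,\zeta,\zeta^2,\zeta^3)$ fix only the four coordinate
points of $\mathbb{P}^3$. So we get a free action of $\mathbb{Z}/p\mathbb{Z}$ on the Fermat surface of
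degree $p$, which is simply connected. The quotient has fundamental group $\mathbb{Z}/p\mathbb{Z}$, and
by universal coefficients the torsion subgroup of its $H^2$ is $\mathbb{Z}/p\mathbb{Z}$.

\begin{theo}\label{main}
{\rm (Soul\'e--Voisin \cite{SV})} Let $X\subset\mathbb{P}^4$ be a very general hypersurface of degree
$p^3$. If $T\subset S\times X$ is a surface and $t\otimes\alpha$ is the component of $[T]$ in
$H^2(S,\mathbb{Z})\otimes H^4(X,\mathbb{Z})$, then $t\in pH^2(S,\mathbb{Z})$. Consequently the
$p$-torsion class
$$\gamma=pr_1^*c\cup pr_2^*\alpha\in H^6(S\times X,\mathbb{Z})$$
is not algebraic.
\end{theo}

\noindent{\bf Proof.} The first assertion is Theorem~\ref{div} for $W=S$ and $s=1$. If
$\gamma=c\otimes\alpha$ were an integral combination of classes of surfaces, it would follow that $c$
is divisible by $p$.
\cqfd

\begin{rema}{\rm
The proof only requires $X$ to be smooth and to satisfy $(*)$. The Godeaux surface above is defined over
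$\overline{\mathbb{Q}}$, so for this $S$ we may take the hypersurface
$$F+\tau(x_0^{p^3}+\cdots+x_4^{p^3})=0,$$
where $\tau$ is any transcendental number. It is smooth, because its discriminant is a non-zero
polynomial in $\tau$ with rational coefficients. The Fermat hypersurface, which belongs to the same
pencil, contains a line. There $\gamma$ is algebraic, since the torsion class $c$ is the class of a
divisor. We thus recover the observation of \cite{SV} that no locally constant obstruction can account
for Theorem~\ref{main}.}
\end{rema}

\begin{rema}{\rm
As section~\ref{sec1} is valid in all characteristics, it can be combined with the reduction argument of
Hassett and Tschinkel \cite{T2}. Consider the hypersurface over $\mathbb{Q}$ with equation
$$3F+2(x_0^{p^3}+\cdots+x_4^{p^3})=0.$$
It is smooth, since it is smooth modulo $3$, and its reduction modulo $2$ is $X_0$. A complex curve on
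it specializes to a $1$-cycle of the same degree, first over $\overline{\mathbb{Q}}$ and then over
$\overline{\mathbb{F}}_2$ (\cite{F}, \S~20.3). By Corollary~\ref{cor} this degree is divisible by $p$,
so the class $\alpha$ of this hypersurface is not algebraic.}
\end{rema}

\begin{thebibliography}{99}

\bibitem{AS} T. Alexandrou, S. Schreieder, On Bloch's map for torsion cycles over non-closed fields,
arXiv:2210.03201.

\bibitem{AH} M. F. Atiyah, F. Hirzebruch, Analytic cycles on complex manifolds, Topology 1 (1962),
25--45.

\bibitem{BO} O. Benoist, J. C. Ottem, Failure of the integral Hodge conjecture for threefolds of Kodaira
dimension zero, Comment. Math. Helv. 95 (2020), 27--35.

\bibitem{F} W. Fulton, {\it Intersection theory}, second edition, Springer, 1998.

\bibitem{K} J. Koll\'ar, Trento examples, in {\it Classification of irregular varieties} (E. Ballico,
F. Catanese, C. Ciliberto, eds.), Lecture Notes in Math. 1515, Springer, 1992.

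\bibitem{M} J. N. Mather, Generic projections, Ann. of Math. 98 (1973), 226--245.

\bibitem{P} M. Paulsen, On the degree of algebraic cycles on hypersurfaces, arXiv:2109.06303.

\bibitem{SV} C. Soul\'e, C. Voisin, Torsion cohomology classes and algebraic cycles on complex
projective manifolds, Adv. Math. 198 (2005), 107--127; arXiv:math/0403254.

\bibitem{T1} B. Totaro, Torsion algebraic cycles and complex cobordism, J. Amer. Math. Soc. 10 (1997),
467--493.

\bibitem{T2} B. Totaro, On the integral Hodge and Tate conjectures over a number field, Forum Math.
Sigma 1 (2013), e4.

\end{thebibliography}

\end{document}
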